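\documentclass[superbib,eqsecnum,prb]{revtex4}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\afk}{\mathfrak{A}}
\newcommand{\ffk}{\mathfrak{F}}
\newcommand{\wfk}{\mathfrak{W}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\vlk}{\mathcal{V}_+}
\newcommand{\cinftys}{\mathcal{C}^\infty(\Sigma)}
\newcommand{\PhiFH}{\Phi_{\mathrm{FH}}}
\newcommand{\lnorm}[2]{\|#1\|^{(#2)}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Remainder bounds and convergence of operator product expansions\\
under a phase space condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Bostelmann's microscopic phase space condition, operator product
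expansions are known to exist as asymptotic series. With no further
assumption, we show that their remainder has the order predicted by
Wilson's dimension counting, which is optimal. If a Carleman condition is
added, the series converges on the vacuum at all distances. The phase space
condition alone does not imply convergence: we construct a scalar Wightman
field in four dimensions whose net satisfies it, but whose two-fold product
is not the sum of any series of pointlike fields, even between vectors of
bounded energy.
\end{abstract}

\maketitle

\section{Introduction}

A product of quantum fields becomes singular when its arguments approach
each other. Wilson\cite{Wil} described these singularities by an expansion
into single fields,
\begin{equation}\label{ope}
 \phi_1(x_1)\cdots\phi_n(x_n)\sim\sum_j c_j(x_1,\dots,x_n)\,\phi^{(j)}(0).
\end{equation}
Two expectations go with this formula. First, if the factors have total
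dimension $D$ and all terms up to dimension $\gamma$ are kept, the error
should be smaller than $\|x\|^{\gamma-D}$. Second, one may hope that the full
series converges, so that the one-point functions of a state determine all
its correlations.

In the Wightman framework, expansions of this type were derived from
additional assumptions on products of fields.\cite{Axiomatic} Convergence on
the vacuum is known in conformal theories,\cite{Conformal} and for chiral
nets it has been derived from the local algebras.\cite{FreJor} Hollands and
Kopper\cite{HolKop} proved convergence at all distances in Euclidean
$\phi^4$ theory, at each fixed loop order. Reference~\onlinecite{HolWal} is
a review.

The general nonperturbative result is due to Bostelmann.\cite{BosOPE} His
microscopic phase space condition\cite{BosFields} yields finite-dimensional
spaces of fields $\Phi_\gamma$. He shows that for every $\beta$, a
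sufficiently large $\Phi_{\gamma'}$ approximates the product up to
$o(\|x\|^\beta)$, provided that the arguments keep a distance comparable to
$\|x\|$ from the light cone. For two factors, his proof requires
$\gamma'>\beta+2k(1+\beta+2\ell)$, with the exponents $k,\ell$ of
Eq.~\eqref{approx} below. This expansion has been applied to scaling limits
and quantum inequalities.\cite{Later} To our knowledge, the true order of
its remainder and the question of its convergence have remained open.

We settle both points. Theorem~\ref{sharpthm} shows that $\gamma'=\beta+D$
suffices, with a bound valid for all spacelike configurations near the origin
and, after smearing, for arbitrary ones. Theorem~\ref{convthm} gives
convergence on the vacuum under a condition of Carleman type.
Theorem~\ref{counterthm} shows that some additional condition is needed: the
phase space condition does not imply convergence, however the coefficients
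are chosen and the series is summed.

Section~\ref{setsect} fixes the setting. The remainder is estimated in
Sec.~\ref{remsect}, convergence is treated in Sec.~\ref{convsect}, and the
counterexample is constructed in Sec.~\ref{modelsect}.
Section~\ref{conclsect} lists what remains open.

\section{Pointlike fields and energy bounds}\label{setsect}

Let $\ocal\mapsto\afk(\ocal)$ be an isotone, local, Poincar\'e covariant net
of von Neumann algebras on $\mcal=\mathbb{R}^{s+1}$, acting on $\hcal$ with
positive energy and a unique cyclic vacuum $\Omega$. We write $\afk(r)$ for
the algebra of $\ocal_r=\{|x^0|+|\mathbf{x}|<r\}$, $H$ for the Hamiltonian,
$P_E$ for its spectral projection onto $[0,E]$, and $R=(1+H)^{-1}$. Let
$\Sigma$ be the space of normal functionals and
$\cinftys=\bigcap_\ell R^\ell\Sigma R^\ell$. Its dual $\cinftys^\ast$ consists
of the forms $X$ for which $\lnorm{X}{\ell}=\|R^\ell XR^\ell\|$ is finite for
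some $\ell$. Translates are denoted $X(x)$, and $\hat e$ is the unit vector
in time direction. The letter $C$ stands for constants that may change from
line to line.

By a projection onto a finite-dimensional space $V\subset\cinftys^\ast$ we
always mean one of the form $\sum_i\sigma_i(\cdot)X_i$ with
$\sigma_i\in\cinftys$. Such projections exist, and they are bounded in
$\lnorm{\cdot}{\ell}$ for all large $\ell$. The \emph{microscopic phase space
condition} can therefore be stated as follows: for every $\gamma\geq0$ there
are a finite-dimensional $V$ and an $\ell$ such that
\begin{equation}\label{psc}
 \sup_{A\in\afk(r),\,\|A\|\leq1}\ \inf_{X\in V}\lnorm{A-X}{\ell}=o(r^\gamma)
 \qquad(r\to0).
\end{equation}

The field content $\PhiFH$ consists of those $\phi\in\cinftys^\ast$ for
which, with some $\ell$, the operator $R^\ell\phi R^\ell$ lies in the weak
closure of $R^\ell\afk(r)R^\ell$ for every $r>0$. We quote three facts from
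Refs.~\onlinecite{FreHer} and \onlinecite{BosFields}.

(a) The elements of $\PhiFH$ are Wightman fields, and the closure of
$\phi(f)$ is affiliated with $\afk(\ocal)$ if $f$ has support in $\ocal$.
The space $\PhiFH$ is stable under adjoints and derivatives.

(b) For $\phi\in\PhiFH$ there are $k,\ell>0$ and $A_r\in\afk(r)$ with
\begin{equation}\label{approx}
 \lnorm{\phi-A_r}{\ell}=O(r),\qquad\|A_r\|=O(r^{-k}).
\end{equation}
The $A_r$ are built from the polar decomposition of the smeared field
(Lemma~3.5 of Ref.~\onlinecite{BosFields}).

(c) Under the phase space condition, $\PhiFH$ is the union of increasing
finite-dimensional spaces $\Phi_\gamma$. For every projection $p_\gamma$ onto
$\Phi_\gamma$ and all large $\ell$,
\begin{equation}\label{psp}
 \lnorm{A-p_\gamma A}{\ell}\leq\eta_0(r)\,r^\gamma\|A\|
 \quad\text{for }A\in\afk(r),\qquad\eta_0(r)\xrightarrow[r\to0]{}0.
\end{equation}

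To measure a form at a length scale $r$, we put
\begin{equation}
 \|X\|_E=\|P_EXP_E\|,\qquad |X|_{a,r}=\sup_{E\geq0}(1+rE)^{-a}\|X\|_E .
\end{equation}
Clearly $|X|_{2\ell,1}\leq\lnorm{X}{\ell}$. A dyadic decomposition of the
spectrum of $H$ gives $\lnorm{X}{\ell}\leq C|X|_{a,1}$ for $\ell>a$. We say
that $\phi$ has \emph{dimension at most} $d\geq0$ if $|\phi|_{d,1}<\infty$.
Every field has finite dimension, and Wick monomials of a free field in four
dimensions obey this bound with their canonical dimension. Finally,
$\ffk(r)$ denotes the space of forms that are limits, in one of the norms
$\lnorm{\cdot}{\ell}$, of a sequence in $\afk(r)$.

\section{Remainder estimates}\label{remsect}

Throughout this section and the next, the phase space condition is assumed.
The idea of the estimate is the following. A product of fields at distances
of order $r$ is localized in $\ocal_r$, and its size at energies up to $1/r$
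is $r^{-D}$. If it were a bounded operator of that norm, Eq.~\eqref{psp}
would give the remainder $o(r^{\gamma-D})$. Replacing it with a single
bounded operator costs powers of $r$. We avoid this loss by using a sum of
bounded operators, localized at increasing scales and with rapidly decreasing
norms. This is done in Sec.~\ref{formsect}. The size of the products is
determined in Sec.~\ref{prodsect}, and the two are combined in
Sec.~\ref{expsect}.

\subsection{Unbounded local forms}\label{formsect}

The first lemma passes from one scale to the next. Smearing and polar
decomposition are used as in Refs.~\onlinecite{FreHer} and
\onlinecite{BosFields}. The additional point is that the error is controlled
with the same exponent $a$, so that the step can be repeated.

\begin{lemm}\label{steplemma}
Let $a>\gamma\geq0$. There are $\kappa\geq3$ and $T>0$ with the following
property. For all $r>0$ and $X\in\ffk(r)$ with $|X|_{a,r}\leq1$, there is an
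$A\in\afk(\kappa r)$ such that
\begin{equation*}
 \|A\|\leq T,\qquad |X-A|_{a,\kappa r}\leq\tfrac12\kappa^{-\gamma}.
\end{equation*}
\end{lemm}

\begin{proof}
We choose units with $r=1$; the constants will depend on $a$ only. Take a
real $g\in C_c^\infty(-1,1)$ with $\int g=1$ and $\int t^kg(t)\,dt=0$ for all
integers $1\leq k\leq a$. Set $Y=\int g(t)X(t\hat e)\,dt$. Since
$\|[H,Z]\|_E\leq E\|Z\|_E$ for any form $Z$, Taylor's formula gives
\begin{equation}\label{smearerr}
 \|X-Y\|_E\leq CE^a\quad\text{for }E\leq1 .
\end{equation}
For $E\geq1$ the same bound holds trivially.

Let $E_k=2^k(1+E)$, $\Delta_1=P_{E_1}$, and $\Delta_k=P_{E_k}-P_{E_{k-1}}$ for
$k\geq2$. If $k\geq2$, the operator $Z=\Delta_kYP_E$ equals
$\int_0^\infty e^{-uH}[H,Z]e^{uH}du$, so that $\|Z\|\leq4E_k^{-1}\|[H,Z]\|$.
Commuting $Y$ with $H$ amounts to differentiating $g$. After $n$ steps,
\begin{equation}
 \|\Delta_kYP_E\|\leq C_n2^{k(a-n)}(1+E)^a\qquad(k\geq1,\ n\in\mathbb{N}),
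\end{equation}
and likewise for the adjoint form $Y^\ast$. Hence $Y$ and $Y^\ast$ are
operators leaving $\dcal=\bigcap_\ell R^\ell\hcal$ invariant. Summing over
$k$ gives
\begin{equation}\label{moments}
 \|YP_E\|,\ \|Y^\ast P_E\|\leq C(1+E)^a,\qquad
 \|Y^\ast YP_E\|\leq\sum_k\|Y^\ast P_{E_k}\|\,\|\Delta_kYP_E\|
 \leq C(1+E)^{2a}.
\end{equation}

The closure $\bar Y$ is affiliated with $\afk(3)$. Indeed, let
$B\in\afk(3)'$, and let $B_\epsilon$ be its average over time translations
with a smooth probability density supported in $(-\epsilon,\epsilon)$,
$\epsilon<1$. Then $B_\epsilon\in\afk(2)'$, and $B_\epsilon$ and
$B_\epsilon^\ast$ preserve $\dcal$. Since $Y\in\ffk(2)$, we have
$YB_\epsilon=B_\epsilon Y$ on $\dcal$. Letting $\epsilon\to0$ gives
$B\bar Y\subset\bar YB$.

Write $\bar Y=V|\bar Y|$ and put $A=V\min(|\bar Y|,T)\in\afk(3)$. For
$\lambda\geq0$ we have $\lambda-\min(\lambda,T)\leq\min(\lambda,\lambda^2/T)$.
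By Eq.~\eqref{moments}, $\|Y-A\|_E$ is therefore at most $C/T$ for $E\leq1$
and at most $CE^a$ for $E\geq1$. With $T=\kappa^a$ and
Eq.~\eqref{smearerr},
\begin{equation}
 \|X-A\|_E\leq C(E^a+\kappa^{-a})\leq C\kappa^{-a}(1+\kappa E)^a .
\end{equation}
Since $a>\gamma$, a large $\kappa$ gives the claim.
\end{proof}

\begin{prop}\label{formprop}
Let $a,\gamma\geq0$, and let $p_\gamma$ be a projection onto $\Phi_\gamma$.
There are $\ell>0$ and a function $\eta$ with $\eta(r)\to0$ as $r\to0$ such
that
\begin{equation*}
 \lnorm{X-p_\gamma X}{\ell}\leq\eta(r)\,r^\gamma\,|X|_{a,r}
 \qquad\text{for }X\in\ffk(r),\ 0<r\leq1 .
\end{equation*}
\end{prop}

\begin{proof}
Increasing $a$ decreases $|X|_{a,r}$, so we may assume $a>\gamma$ and
$|X|_{a,r}=1$. Choose $\ell>a$ so large that Eq.~\eqref{psp} holds and
$p_\gamma$ is bounded in $\lnorm{\cdot}{\ell}$. Then $\eta_0$ may be taken
bounded on $(0,\kappa]$. Let $n\geq0$ be the integer with
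$1\leq\kappa^nr<\kappa$. Applying Lemma~\ref{steplemma} $n$ times, we get
$X=A_1+\dots+A_n+X_n$, where
\begin{equation}
 A_k\in\afk(\kappa^kr),\qquad\|A_k\|\leq T(2\kappa^\gamma)^{1-k},\qquad
 |X_n|_{a,\kappa^nr}\leq(2\kappa^\gamma)^{-n}\leq2^{-n}r^\gamma .
\end{equation}
Now $\lnorm{X_n}{\ell}\leq C|X_n|_{a,\kappa^nr}$, and Eq.~\eqref{psp} applies
to each $A_k$. Thus
\begin{equation}
 \lnorm{X-p_\gamma X}{\ell}\leq
 Cr^\gamma\Big(\sum_{k=1}^n2^{-k}\eta_0(\kappa^kr)+2^{-n}\Big).
\end{equation}
The bracket vanishes as $r\to0$, by dominated convergence.
\end{proof}

\subsection{Energy bounds for products}\label{prodsect}

Let $\phi_1,\dots,\phi_n\in\PhiFH$ have dimensions at most $d_1,\dots,d_n$,
and set $D=\sum_id_i$. We use a variant of the analytic continuation argument
of Ref.~\onlinecite{BosOPE} that needs only one complex variable. For
$x\in\mcal^n$ and $\im\zeta>0$, define
\begin{equation}
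 \Pi(x;\zeta)=e^{i\zeta H}\phi_1(x_1)\,e^{i\zeta H}\phi_2(x_2)\cdots
 e^{i\zeta H}\phi_n(x_n)\,e^{-in\zeta H}
\end{equation}
between vectors of bounded energy. This is the product of the fields
$\phi_k(x_k+k\zeta\hat e)$. For $\im\zeta<0$, let $\Pi(x;\zeta)$ be the
product of the same fields in reverse order; it has the damping factors
$e^{-i\zeta H}$ between neighbors.

Put $\Lambda=1+E+|\im\zeta|^{-1}$, and cut each intermediate energy at the
values $2^k\Lambda$, $k\geq0$. On the interval $(2^{k-1}\Lambda,2^k\Lambda]$,
$k\geq1$, a damping factor is at most $\exp(-2^{k-1})$. Between the pieces
$k$ and $k'$, the field $\phi_i$ has norm at most
$C(2^{\max(k,k')}\Lambda)^{d_i}|\phi_i|_{d_i,1}$. The sums converge, so
$\Pi(x;\zeta)$ is holomorphic in both half planes and
\begin{equation}\label{tube}
 \|\Pi(x;\zeta)\|_E\leq Ce^{nE|\zeta|}\big(1+E+|\im\zeta|^{-1}\big)^D
 \prod_i|\phi_i|_{d_i,1}.
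\end{equation}
This multilinear estimate holds for arbitrary forms and exponents. We write
$\Pi_A$ for the same expression with the $\phi_i$ replaced by their
approximants from Eq.~\eqref{approx}. These converge in $|\cdot|_{2\ell,1}$
for a common $\ell$. Fix an integer $M>\max(D,2\ell n)$.

\emph{Spacelike products.} Let $n\geq2$, let $\mcal^n_{\mathrm{sp}}$ be the
set of pairwise spacelike configurations, and for
$x\in\mcal^n_{\mathrm{sp}}$ put
$d(x)=\min\{1,\mathrm{dist}(x,\partial\mcal^n_{\mathrm{sp}})\}$. There is a
$c>0$, depending only on $n$, such that the points $x_k+k\zeta\hat e$ stay
spacelike for real $|\zeta|\leq2cd(x)$. Once the approximants are localized
sharply enough, the two branches of $\Pi_A(x;\zeta)$ agree on this interval.
By Morera's theorem, $P_E\Pi_A(x;\zeta)P_E$ is holomorphic for
$|\zeta|<2cd(x)$. Take $\delta=c\min\{d(x),(1+E)^{-1}\}$ and apply the mean
value formula after multiplying by $(1-\zeta^2/\delta^2)^M$:
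\begin{equation}\label{mean}
 P_E\Pi_A(x;0)P_E=\frac1{2\pi}\int_0^{2\pi}(1-e^{2i\theta})^M\,
 P_E\Pi_A(x;\delta e^{i\theta})P_E\,d\theta .
\end{equation}
The factor $|1-e^{2i\theta}|^M=|2\sin\theta|^M$ cancels the singularity in
Eq.~\eqref{tube}. Using that estimate with all exponents equal to $2\ell$, we
see that $\Pi_A(x;0)$ converges in $|\cdot|_{2\ell n,1}$. The limit $\Pi(x)$
is the spacelike product of Ref.~\onlinecite{BosOPE}. It lies in
$\ffk(2\|x\|)$, and by the maximum principle it is also the limit of
$\Pi(x;\zeta)$ as $\zeta\to0$. Equation~\eqref{mean} persists in the limit,
where we may use Eq.~\eqref{tube} with the exponents $d_i$. This gives
$\|\Pi(x)\|_E\leq C(1+E+d(x)^{-1})^D$. Since $d(x)\leq\min\{1,\|x\|\}$,
\begin{equation}\label{spbound}
 |\Pi(x)|_{D,2\|x\|}\leq C\,d(x)^{-D}.
\end{equation}

\emph{Smeared products.} Let $n\geq1$ and $f\in C_c^\infty(\ocal_r^n)$, and
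put $[f]_r=\sum_{|\mu|\leq M}r^{|\mu|}\|\partial^\mu f\|_1$. Consider
$h(\tau)=\int f(x)P_E\Pi_A(x;i\tau)P_E\,dx$ for $\tau\geq0$. Derivatives in
$\tau$ can be transferred to $f$. With $\delta=\min\{r,(1+E)^{-1}\}$,
Taylor's formula reads
\begin{equation}
 h(0)=\sum_{k<M}\frac{(-\delta)^k}{k!}h^{(k)}(\delta)
 +\frac{(-1)^M}{(M-1)!}\int_0^\delta\tau^{M-1}h^{(M)}(\tau)\,d\tau .
\end{equation}
As before, Eq.~\eqref{tube} lets us pass to the limit of the approximants and
then estimate with the exponents $d_i$. The limit $\Pi(f)\in\ffk(r)$ is the
boundary value of $\Pi(x;\zeta)$ from above, that is, the usual smeared
product of Wightman fields. We find
$\|\Pi(f)\|_E\leq C[f]_r(1+E+r^{-1})^D$, whence
\begin{equation}\label{smbound}
 |\Pi(f)|_{D,r}\leq C\,r^{-D}[f]_r\qquad(r\leq1).
\end{equation}

\subsection{The order of the expansion}\label{expsect}

Inserting Eqs.~\eqref{spbound} and \eqref{smbound} into
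Proposition~\ref{formprop}, we obtain the first main result.

\begin{thm}\label{sharpthm}
Assume the microscopic phase space condition. Let
$\phi_1,\dots,\phi_n\in\PhiFH$ have dimensions at most $d_1,\dots,d_n$, with
sum $D$. Let $\gamma\geq0$, and let $p_\gamma$ be any projection onto
$\Phi_\gamma$. There are $\ell>0$ and a function $\eta$, vanishing as its
argument tends to $0$, such that
\begin{align*}
 \lnorm{\Pi(x)-p_\gamma\Pi(x)}{\ell}&\leq\eta(\|x\|)\,\|x\|^\gamma\,d(x)^{-D}
 &&\text{for }n\geq2,\ x\in\mcal^n_{\mathrm{sp}},\ \|x\|\leq\tfrac12,\\
 \lnorm{\Pi(f)-p_\gamma\Pi(f)}{\ell}&\leq\eta(r)\,r^{\gamma-D}\,[f]_r
 &&\text{for }f\in C_c^\infty(\ocal_r^n),\ r\leq1 .
\end{align*}
\end{thm}

In the spacelike limit of Ref.~\onlinecite{BosOPE}, where
$d(x)\geq\mathrm{const}\cdot\|x\|$, the remainder is $o(\|x\|^{\gamma-D})$.
The theorem also covers a faster approach to the light cone: if
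$d(x)\geq\|x\|^q$, the remainder is $o(\|x\|^{\gamma-qD})$. For a single
field, Proposition~\ref{formprop} with $r\to0$ shows that dimension at most
$d$ implies $\phi\in\Phi_d$.

The exponent $\gamma-D$ cannot be raised by any fixed amount. For the free
massless field in four dimensions, $\Phi_\gamma$ is spanned by the Wick
monomials of dimension at most $\gamma$ (cf.\ the Appendix of
Ref.~\onlinecite{BosFields}). Let $k\geq2$ be an integer and
$k-1\leq\gamma<k$. The product $\phi(x)\phi(0)$ has $D=2$, and its Taylor
term $\wick{\phi\,(x\cdot\partial)^{k-2}\phi}$ does not lie in $\Phi_\gamma$.
Along a spacelike ray the remainder is thus exactly of order $\|x\|^{k-2}$,
while $\gamma$ may be arbitrarily close to $k$.

\section{Convergence on the vacuum}\label{convsect}

Convergence depends on the choice of the projections $p_\gamma$, so we first
make a good choice. By the Reeh--Schlieder argument, the map
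$\phi\mapsto e^{-H}\phi\,\Omega$ is injective on $\PhiFH$. The Gram--Schmidt
procedure along $\Phi_0\subset\Phi_1\subset\cdots$ gives a basis
$\phi^{(j)}$ of $\PhiFH$ for which the vectors $e^{-H}\phi^{(j)}\Omega$ are
orthonormal. Put
\begin{equation}
 c_j(X)=\big(e^{-H}\phi^{(j)}\Omega\,\big|\,e^{-H}X\Omega\big),\qquad
 p_k=\sum_{j\leq\dim\Phi_k}c_j(\cdot)\,\phi^{(j)}\quad(k=0,1,\dots).
\end{equation}
Theorem~\ref{sharpthm} applies to these projections. Let $Q$ be the
orthogonal projection onto the closure of $e^{-H}\PhiFH\Omega$. Then
$\sum_jc_j(X)e^{-H}\phi^{(j)}\Omega$ converges in norm to $Qe^{-H}X\Omega$.
The question is whether $Q$ can be omitted when $X$ is a product. Density of
the vectors created by single fields is also how the expansion is formulated
in Ref.~\onlinecite{FreJor}.

The function $x\mapsto e^{-H}\phi(x)\Omega$ is real analytic, and its
derivatives at $0$ lie in $Q\hcal$. Hence $Q$ commutes with translations, and
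$P_E\phi\,\Omega\in Q\hcal$ for $\phi\in\PhiFH$. We define the increasing
function
\begin{equation}
 \varepsilon_E(r)=\sup\big\{\|(1-Q)P_EA\Omega\|\ \big|\
 A\in\afk(r),\ \|A\|\leq1\big\}\leq1 .
\end{equation}
By Eq.~\eqref{psp}, it vanishes faster than any power of $r$. Suppose that a
stronger condition of Carleman type holds:
\begin{equation}\label{carleman}
 \int_0^1\log\varepsilon_E(r)\,dr=-\infty\qquad\text{for every }E>0 .
\end{equation}

Let $\xi\in(1-Q)P_E\hcal$ be a unit vector, and let
$F(\zeta)=(\xi|\Pi(0;\zeta)\Omega)$ for $\im\zeta>0$. We show that $F=0$.
Let $F_\delta$ be the same function with the fields replaced by their
approximants in $\afk(\delta)$, $\delta\leq1$, and choose $k,\ell$ in
Eq.~\eqref{approx} to be integers common to all factors. Then $F_\delta$ is
continuous on the closed upper half plane and bounded there by
$C\delta^{-nk}$. For real $t$,
\begin{equation}
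 |F_\delta(t)|\leq C\delta^{-nk}\,\varepsilon_E(\delta+n|t|).
\end{equation}
Fix $\zeta$ in the disc $|\zeta-\frac i2|<\frac12$, on which
$\im\zeta>|\zeta|^2$, and write $\varepsilon=\varepsilon_E((n+1)|\zeta|)$.
The interval $[-|\zeta|,|\zeta|]$ has harmonic measure $\frac12$ at $\zeta$
with respect to the half plane. For $\delta\leq|\zeta|$, the two-constants
theorem bounds $F_\delta(\zeta)$, and Eq.~\eqref{tube} bounds
$F(\zeta)-F_\delta(\zeta)$:
\begin{equation}
 |F(\zeta)|\leq C\delta^{-nk}\varepsilon^{1/2}+C\delta\,|\zeta|^{-4\ell n}.
\end{equation}
Take $\delta=|\zeta|\varepsilon^\theta$ with $\theta=1/(2nk+2)$, or let
$\delta\to0$ if $\varepsilon=0$. With $N=\max(nk,4\ell n)$, we obtain
\begin{equation}
 |\zeta^NF(\zeta)|\leq C\,\varepsilon_E\big((n+1)|\zeta|\big)^\theta .
\end{equation}
So $\zeta^NF(\zeta)$ is bounded on the disc, and by Eq.~\eqref{carleman} the
logarithm of its modulus is not integrable over the boundary. Hence $F=0$.

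The same holds with the $\phi_i$ replaced by their derivatives. Since
$(\xi|\Pi(x;\zeta)\Omega)$ is real analytic in $x$, it vanishes for all
$x\in\mcal^n$. Letting $\zeta\to0$, we find that $P_E\Pi(x)\Omega$ and
$P_E\Pi(f)\Omega$ lie in $Q\hcal$ for every $E$. This proves the first part
of the following theorem. For the second part, note that convergence and
cyclicity together force $Q=1$, so that $\varepsilon_E=0$.

\begin{thm}\label{convthm}
Assume the microscopic phase space condition and Eq.~\eqref{carleman}. Let
$\Pi$ be a product $\Pi(x)$ at arbitrary spacelike distances, or a product
$\Pi(f)$ with arbitrary $f\in C_c^\infty(\mcal^n)$. Then
\begin{equation*}
 e^{-H}\,\Pi\,\Omega=\sum_jc_j(\Pi)\,e^{-H}\phi^{(j)}\Omega
\end{equation*}
with convergence in norm. If $\Omega$ is cyclic for the polynomial algebra of
the fields, Eq.~\eqref{carleman} is also necessary for this conclusion.
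\end{thm}

For example, it suffices that the errors in the phase space approximation
grow at most factorially with the order, that is,
\begin{equation}
 \inf_{\phi\in\Phi_k}\|P_E(A-\phi)\Omega\|\leq(C_E\,k\,r)^k\|A\|
 \qquad(A\in\afk(r),\ k\geq1).
\end{equation}
Choosing $k$ close to $(eC_Er)^{-1}$ then gives
$\varepsilon_E(r)\leq e^{-c/r}$ for small $r$.

\section{A theory without a convergent expansion}\label{modelsect}

We now show that the phase space condition does not imply convergence. Let
$s=3$. The idea is to take infinitely many generalized free fields $\Theta_j$
whose commutators agree at distances below $1/j$, although their two-point
functions differ. In a small region we admit only observables that are
symmetric in the fields with equal commutators. The pointlike fields then
involve the index $j$ only through polynomials in $j^2$, whereas their
products involve other functions of $j$. A sequence with vanishing moments
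separates the two. The device of shrinking the algebras of a generalized free
field with the size of the region goes back to Lutz.\cite{Lutz}

\subsection{Construction of the net}

For a bounded function $\rho$ on $(0,\infty)$, let
\begin{equation}
 G_\rho(x)=\int_{\vlk}\rho\big(\sqrt{p^2}\big)e^{-ipx}\,d^4p .
\end{equation}
If $\rho\geq0$, this is the two-point function of a generalized free field,
with one-particle norm $\|f\|_\rho^2=\int_{\vlk}\rho\,|\hat f|^2d^4p$, where
$\hat f(p)=\int e^{ipx}f(x)\,d^4x$. For the Bessel function
$\rho(m)=J_0(\lambda m)$ one has $G_\rho(x)=8\pi(\lambda^2-x^2)^{-2}$, as a
boundary value in the usual sense. Up to a factor, this is the massless
two-point function in $5+1$ dimensions at transverse distance $\lambda$.

Choose a smooth, even, $2\pi\mathbb{Z}^2$-periodic function on $\mathbb{R}^2$
that has mean value $1$, is positive off the period lattice, and equals
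$\exp(-|k|^{-1/2})$ for $|k|\leq1$. Let $\rho(m)$ be its average over the
circle $|k|=m$. In terms of its absolutely summable Fourier coefficients,
$\rho(m)=1+\sum_{n\neq0}\hat\rho_nJ_0(|n|m)$. So $\rho$ is continuous,
positive for $m>0$, and tends to $1$ at infinity. Consequently,
\begin{equation}\label{rho}
 C^{-1}e^{-1/\sqrt m}\leq\rho(m)\leq Ce^{-1/\sqrt m}\quad(m>0),\qquad
 \rho(m)=e^{-1/\sqrt m}\quad(m\leq1).
\end{equation}

For $j=1,2,\dots$, let $\Theta_j$ be independent hermitian generalized free
fields with weights $\rho_j(m)=\rho(m/j)$, acting on their joint Fock space.
Put $\rho_0=1$ and $G_j=G_{\rho_j}$. Then
\begin{equation}\label{Gj}
 G_j(x)=G_0(x)+j^4w(jx),\qquad
 w(x)=8\pi\sum_{n\neq0}\hat\rho_n\,(|n|^2-x^2)^{-2}.
\end{equation}
The function $w$ is even and analytic for $x^2<1$. Hence $G_j$ and $G_0$ give
the same commutator function for $j^2x^2<1$.

Let $\wfk(\ocal)$ be the linear span of the Weyl operators
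$W(f)=\exp i\sum_j\Theta_j(f_j)$, where the $f_j\in C_c^\infty(\ocal)$ are
real and almost all zero. The $W(f)$ are linearly independent, since
$\hat f_j$ cannot vanish on $\vlk$ unless $f_j=0$. The set
\begin{equation}
 J(\ocal)=\{j\geq1\ |\ j^2(x-y)^2<1\text{ for all }x,y\in\ocal\}
\end{equation}
is finite. Its permutations preserve the commutators in $\ocal$, and so act
as $\ast$-automorphisms of $\wfk(\ocal)$. We define $\afk(\ocal)$ as the weak
closure of the invariant subalgebra. This net is local and covariant. It is
isotone because $J(\ocal)$ decreases with $\ocal$, and $\Omega$ is cyclic
because $J(\ocal)$ is empty for large double cones. Note that
$J(\ocal_r)=\{j\leq1/(2r)\}$.

Set $\Theta_{j\mu}=\partial^\mu\Theta_j(0)/\mu!$. Annihilation operators
preserve $P_E\hcal$ and obey the standard bound
$\|a(h)P_E\|\leq E^{1/2}\|p_0^{-1/2}1_{p_0\leq E}\,h\|$. With
Eq.~\eqref{rho}, this gives
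\begin{equation}\label{wickbound}
 \|\wick{\Theta_{j_1\mu_1}\cdots\Theta_{j_n\mu_n}}\|_E
 \leq\prod_i\theta_{j_i\mu_i},\qquad
 \theta_{j\mu}=\frac{C\,E^{2+|\mu|}}{\mu!}\,e^{-\frac12\sqrt{j/E}} .
\end{equation}
In particular, $\sum_jj^m\theta_{j\mu}$ is polynomially bounded in $E$ for
all $m$ and $\mu$. The series
\begin{equation}
 \phi=\sum_{j=1}^\infty\wick{\Theta_j^2}
\end{equation}
converges in $|\cdot|_{6,1}$.

This scalar field belongs to $\PhiFH$. To see this, fix $r$, a real
$g\in C_c^\infty(\ocal_r)$, and $N\geq1/(2r)$. The operators
$t^{-2}\sum_{j\leq N}\big(2-2\cos t\Theta_j(g)\big)$ lie in $\afk(r)$. As
$t\to0$, they converge strongly on $R^7\hcal$ to
$\sum_{j\leq N}\Theta_j(g)^2$. Subtract the vacuum expectation value, let $g$
tend to the delta function, and then let $N\to\infty$. The last two limits
hold in $|\cdot|_{6,1}$, so $R^7\phi R^7$ lies in the weak closure of
$R^7\afk(r)R^7$.

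\subsection{Two local estimates}

\begin{lemm}\label{momlemma}
For each $m_0>0$ there is a $C$ such that for all $r>0$, all real
$g\in C_c^\infty(\ocal_r)$, and all multi-indices $\mu$,
\begin{equation*}
 \Big|\int x^\mu g(x)\,d^4x\Big|\leq(Cr)^{2+|\mu|}
 \Big(\int_{\vlk\cap\{p^2\geq m_0^2/r^2\}}|\hat g(p)|^2\,d^4p\Big)^{1/2}.
\end{equation*}
\end{lemm}

\begin{proof}
By scaling, let $r=1$. For $q\in\mathbb{C}^4$, the function
$e^{iqx}\cos\big(y_1\sqrt{q^2-m_0^2}\big)$ of
$(x,y)\in\mcal\times\mathbb{R}^2$ solves the Klein--Gordon equation of mass
$m_0$ in $5+1$ dimensions. Multiply its Cauchy data at $x^0=0$ by a fixed
test function equal to $1$ on the unit ball, and let $\chi$ be the solution
with the new data. By finite propagation speed, $\chi(x,0)=e^{iqx}$ on
$\ocal_1$. The new data have Sobolev norm $H^1\oplus L^2$ at most
$Ce^{C|q|}$. Hence, with $k=(\mathbf{k},k')\in\mathbb{R}^3\times\mathbb{R}^2$
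and $\omega=(m_0^2+|k|^2)^{1/2}$,
\begin{equation}
 \hat g(q)=\int g(x)\chi(x,0)\,d^4x
 =\sum_\pm\int c_\pm(k)\,\hat g\big(\pm(\omega,\mathbf{k})\big)\,d^5k,\qquad
 \int\omega|c_\pm|^2\,d^5k\leq Ce^{C|q|}.
\end{equation}
We have $|\hat g(-p)|=|\hat g(p)|$, and after angular integration in $k'$ the
measure $d^5k/\omega$ becomes $2\pi\,d^4p$ on $\vlk\cap\{p^2\geq m_0^2\}$.
The Cauchy--Schwarz inequality thus bounds $|\hat g(q)|$ by $Ce^{C|q|}$ times
the square root in the statement. Cauchy's estimate for
$\partial^\mu\hat g(0)$ on the polydisc of radius $1+|\mu|$ completes the
proof.
\end{proof}

\begin{lemm}\label{funclemma}
Let $\|\cdot\|_\ast$ be a real Hilbert norm on the test functions for which
$W(f)\mapsto\exp(-\frac12\|f\|_\ast^2)$ is a state on $\wfk(\ocal)$. Let
$v_1,\dots,v_n$ be real linear functionals with
$|v_i(f)|\leq u_i\|f\|_\ast$. Then the linear functional given by
\begin{equation*}
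 \tau\big(W(f)\big)=e^{-\frac12\|f\|_\ast^2}\,v_1(f)\cdots v_n(f)
\end{equation*}
satisfies $|\tau(A)|\leq(en)^{n/2}u_1\cdots u_n\|A\|$ for $A\in\wfk(\ocal)$.
\end{lemm}

\begin{proof}
A given $A$ involves only a finite-dimensional space $S$ of test functions.
By the Stone--von Neumann theorem, every regular representation of the Weyl
algebra of $S$ is a direct integral of Schr\"odinger representations, indexed
by the characters of the null space of the symplectic form. In our Fock
representation the measure on these characters has full support, because the
vacuum covariance is positive definite on $S$. So every regular state of this
algebra is bounded with respect to our operator norm.

For real functionals $v,v'$ on $S$, let $\omega_{v+iv'}$ be defined by
$W(f)\mapsto\exp(-\frac12\|f\|_\ast^2+iv(f)-v'(f))$. Then $\omega_v$ is a
regular state. Represent $v'$ as the scalar product with some $g\in S$. From
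$W(g/2)W(f)W(g/2)=W(f+g)$ we get
\begin{equation}
 \omega_{v+iv'}(A)=e^{\frac12\|g\|_\ast^2-iv(g)}\,
 \omega_v\big(W(g/2)\,A\,W(g/2)\big),
\end{equation}
so $|\omega_{v+iv'}(A)|\leq e^{\frac12\|g\|_\ast^2}\|A\|$. The entire function
$z\mapsto\omega_{\sum z_iv_i}(A)$ is therefore bounded by $e^{n/2}\|A\|$ on
the polydisc $|z_i|\leq n^{-1/2}u_i^{-1}$. Its derivative
$\partial_1\cdots\partial_n$ at $0$ is $i^n\tau(A)$, and Cauchy's estimate
gives the claim.
\end{proof}

\subsection{Verification of the phase space condition}\label{pscsect}

We expand Weyl operators into Wick monomials, as is done for free
fields.\cite{BucPor,BosFields} In order to use the permutation symmetry, we
expand around a symmetric reference state instead of the vacuum.

Fix $K\in\mathbb{N}$. Let $r$ be small, and put
\begin{equation}
 E=r^{-1/4},\qquad L=\{j\leq r^{-1/2}\}\subset J(\ocal_r),\qquad
 \|f\|_\ast^2=\sum_{j\in L}\|f_j\|_{\rho_0}^2+\sum_{j\notin L}\|f_j\|_{\rho_j}^2 .
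\end{equation}
This norm defines a state on $\wfk(\ocal_r)$, since $G_j$ and $G_0$ have the
same commutator function there for $j\in L$. Let
$v_{j\mu}(f)=\int x^\mu f_j(x)\,d^4x$. Lemma~\ref{momlemma} with $m_0=1$ and
Eq.~\eqref{rho} show that $|v_{j\mu}(f)|\leq u_{j\mu}\|f\|_\ast$, where
\begin{equation}
 u_{j\mu}=(Cr)^{2+|\mu|}\quad(j\in L),\qquad
 u_{j\mu}=(Cr)^{2+|\mu|}e^{\frac12\sqrt{jr}}\quad(j\notin L).
\end{equation}
Near the origin, $w(x-y)=\sum w_{\mu\nu}x^\mu y^\nu$ with
$|w_{\mu\nu}|\leq C^{1+|\mu|+|\nu|}$, and only even $|\mu|+|\nu|$ occur. By
Eq.~\eqref{Gj}, between vectors in $P_E\hcal$,
\begin{equation}\label{weyl}
 W(f)=e^{-\frac12\|f\|_\ast^2}\,
 \exp\Big(-\frac12\sum_{j\in L}\sum_{\mu,\nu}
 j^{4+|\mu|+|\nu|}w_{\mu\nu}\,v_{j\mu}(f)v_{j\nu}(f)\Big)\,
 \wick{\exp\Big(i\sum_{j,\mu}v_{j\mu}(f)\Theta_{j\mu}\Big)} .
\end{equation}

Let $A\in\wfk(\ocal_r)$ be permutation invariant with $\|A\|\leq1$. Expand
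the last two exponentials in Eq.~\eqref{weyl} and extend linearly. This
writes $P_EAP_E$ as a series of Wick monomials, whose coefficients are
multiples of functionals $\tau(A)$ as in Lemma~\ref{funclemma}.

\emph{Terms of high degree.} Give $v_{j\mu}$ the degree
$\deg(j,\mu)=1+|\mu|$ if $j\in L$, and $\deg(j,\mu)=K$ otherwise. The degree
of a term is the sum of the degrees of its factors. Multiply the norm
$\|\cdot\|_E$ of each term by $E$ raised to its degree. By
Lemma~\ref{funclemma} and Eq.~\eqref{wickbound}, the sum of the results is at
most
\begin{equation}\label{majorant}
 \sum_{n,k\geq0}\frac{\big(e(n+2k)\big)^{(n+2k)/2}}{n!\,k!}\,S_1^nS_2^k
 \leq\sum_{n,k\geq0}(CS_1)^n(CS_2)^k ,
\end{equation}
where
\begin{equation}
 S_1=\sum_{j,\mu}E^{\deg(j,\mu)}u_{j\mu}\theta_{j\mu},\qquad
 S_2=\sum_{j\in L}\sum_{\mu,\nu}E^{2+|\mu|+|\nu|}
 j^{4+|\mu|+|\nu|}|w_{\mu\nu}|\,u_{j\mu}u_{j\nu}.
\end{equation}
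For $j\notin L$ we have $\sqrt{j/E}\geq j^{1/4}$ and
$\sqrt{jr}\leq\frac12\sqrt{j/E}$. Thus
\begin{equation}
 S_1\leq Cr^{-1/2}E(Er)^2+CE^K\sum_{j>r^{-1/2}}e^{-\frac14j^{1/4}}=O(r^{3/4}),
 \qquad S_2\leq Cr^{-1/2}E^2r^2=O(r).
\end{equation}
So the sum \eqref{majorant} stays bounded as $r\to0$. The terms of degree at
least $K$ therefore contribute $O(E^{-K})=O(r^{K/4})$ to $P_EAP_E$.

\emph{Terms of low degree.} The other terms contain only indices $j\in L$.
Apart from the values of these indices, they are of finitely many types. For
each type, $\tau(A)$ is a function of the indices $(j_1,\dots,j_m)\in L^m$,
bounded uniformly in $r$ and $A$. It is invariant under permutations of $L$,
because $A$ and $\|\cdot\|_\ast$ are. So it depends only on which indices
coincide. By inclusion and exclusion, it is a linear combination of products
of Kronecker symbols $\delta_{j_aj_b}$, with uniformly bounded coefficients.

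After summation over the indices, each such product factorizes into groups
with a common index. A group containing no field gives a number
$\sum_{j\in L}j^{2m}$, which is bounded by a power of $1/r$. In a group
containing a field, we extend the sum from $L$ to all $j\geq1$. By
Eq.~\eqref{wickbound}, the resulting error in $\|\cdot\|_E$ vanishes faster
than any power of $r$. We are left with a linear combination of $\mathbf{1}$
and finitely many forms
\begin{equation}\label{powersums}
 \wick{\prod_{b=1}^B\Big(\sum_{j=1}^\infty j^{2m_b}\,
 \Theta_{j\mu_{b,1}}\cdots\Theta_{j\mu_{b,n_b}}\Big)},
 \qquad m_b\geq0,\ n_b\geq1 .
\end{equation}
These forms lie in $\cinftys^\ast$ by Eq.~\eqref{wickbound}. Together with
$\mathbf{1}$ they span a finite-dimensional space $V_K$, which depends on
neither $r$ nor $A$.

\emph{Removal of the energy cutoff.} We have found $X_A\in V_K$ with
$\|A-X_A\|_E\leq Cr^{K/4}$. For some fixed $E_0$, the seminorm
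$\|\cdot\|_{E_0}$ is a norm on $V_K$, so the $X_A$ stay in a bounded subset
of $V_K$. For a suitable $\ell_0$ and $\ell=\ell_0+K$, it follows that
\begin{equation}\label{modelpsc}
 \lnorm{A-X_A}{\ell}\leq\|A-X_A\|_E+2E^{-K}\lnorm{A-X_A}{\ell_0}\leq Cr^{K/4}.
\end{equation}
The same bound, with another constant, holds with $qA$ in place of $X_A$,
where $q$ is a projection onto $V_K$. In this form it extends to the unit
ball of $\afk(r)$, by Kaplansky's density theorem. Since $K$ was arbitrary,
the phase space condition \eqref{psc} holds.

The model also has the usual compactness property. Fix any $r$ and $E$, and
repeat the expansion with $L=\emptyset$, using Lemma~\ref{momlemma} with
$m_0=4Er$. Then $u_{j\mu}=(Cr)^{2+|\mu|}\exp(\frac14\sqrt{j/E})$, so
$S=\sum u_{j\mu}\theta_{j\mu}$ is finite and the majorant
$\sum_n(en)^{n/2}S^n/n!$ converges. Hence $A\mapsto P_EAP_E$ is compact on
$\wfk(\ocal_r)$, and by Kaplansky's theorem on $\afk(r)$.

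\subsection{Failure of convergence}

There is a nonzero real sequence $(b_j)_{j\geq1}$ with
\begin{equation}\label{bj}
 |b_j|\leq Ce^{-j^{2/3}},\qquad\sum_{j\geq1}b_j\,j^{2m}=0\quad(m=0,1,2,\dots).
\end{equation}
Indeed, take a nonzero even $2\pi$-periodic function of Gevrey class $4/3$
that vanishes near $0$, and let the $b_j$ be the cosine coefficients of its
second derivative. Let $h\geq0$ be a nonzero continuous function with compact
support in $\vlk\cap\{p^2>1\}$. With $a_j^\ast$ the creation operators of
$\Theta_j$, put
\begin{equation}
 \xi=\sum_{j\geq1}b_j\,a_j^\ast(h/\rho_j)^2\,\Omega .
\end{equation}
The one-particle vector $h/\rho_j$ has squared norm at most $Ce^{\sqrt j}$,
so the series converges. The vector $\xi$ has bounded energy. With
$\check h(x)=\int h(p)e^{ipx}d^4p$, we have
\begin{equation}\label{twopart}
 \big(\xi\,\big|\wick{\Theta_j(x)\Theta_{j'}(y)}\Omega\big)
 =2\delta_{jj'}\,b_j\,\check h(x)\,\check h(y).
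\end{equation}

The functional $(\xi|\cdot\Omega)$ vanishes on $\mathbf{1}$, and on each form
\eqref{powersums} that does not have exactly two factors $\Theta$. On the
remaining ones it gives a multiple of some $\sum_jb_jj^{2m}$, which is zero.
It thus vanishes on every $V_K$, and Eq.~\eqref{modelpsc} yields
\begin{equation}\label{flat}
 |(\xi|A\Omega)|\leq C_K\,r^{K/4}\|A\|\qquad
 \text{for }A\in\afk(r),\ r\leq1,\text{ and every }K .
\end{equation}
By Eq.~\eqref{approx}, $(\xi|\psi\,\Omega)=0$ for all $\psi\in\PhiFH$. This
includes all derivatives of $\psi$, so by analyticity
$(\xi|\psi(z)\Omega)=0$ for all $z\in\mcal$.

Now consider $\phi(x)\phi(y)$ at spacelike separation. Apply Wick's theorem
to $\Pi(x,y;\zeta)$, where the sums over $j$ converge by Eq.~\eqref{tube},
and let $\zeta\to0$. Only the terms with one contraction contribute to the
matrix element, and Eq.~\eqref{twopart} gives
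\begin{equation}\label{nonzero}
 \big(\xi\,\big|\,\phi(x)\phi(y)\,\Omega\big)
 =8\,\check h(x)\,\check h(y)\,G_{\tilde\rho}(x-y),\qquad
 \tilde\rho=\sum_jb_j\rho_j .
\end{equation}
For $m\leq1$ we have $\tilde\rho(m)=\sum_jb_j\exp(-\sqrt{j/m})$. As $m\to0$,
the first term with $b_j\neq0$ dominates, so $\tilde\rho\neq0$ and
$G_{\tilde\rho}\neq0$. By Eq.~\eqref{Gj}, $G_{\tilde\rho}$ is the boundary
value of a holomorphic function of $x^2\in\mathbb{C}\setminus[0,\infty)$. It
therefore vanishes on no open set of spacelike points. The function
$\check h$ is entire with $\check h(0)>0$. So the matrix element
\eqref{nonzero} is nonzero for an open dense set of spacelike pairs.

Finally, we pass to the subnet generated by the polar decompositions of the
closures of the $\phi(f)$, and restrict it to its cyclic subspace
$\hcal_\phi$. By (b), $\phi$ is a pointlike field of this net. Each operator
in a restricted local algebra lifts, with the same norm, to the corresponding
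algebra of the subnet. Hence the phase space condition, the compactness
property, and Eq.~\eqref{flat} carry over, with $\xi$ replaced by its
projection onto $\hcal_\phi$. Equation~\eqref{nonzero} is unchanged, since
products of $\phi$ map $\Omega$ into $\hcal_\phi$. We have proved the
following.

\begin{thm}\label{counterthm}
There is a net in $3+1$ dimensions, generated by a single hermitian scalar
Wightman field $\phi\in\PhiFH$, with the following properties.
\begin{enumerate}
\item The microscopic phase space condition holds, and the maps
$A\mapsto P_EAP_E$ on $\afk(r)$ are compact for all $r$ and $E$.
\item There is a vector $\xi$ of bounded energy such that
$(\xi|\psi(z)\Omega)=0$ for all $\psi\in\PhiFH$ and $z\in\mcal$, whereas
$(\xi|\phi(x)\phi(y)\Omega)\neq0$ for an open dense set of spacelike pairs
$(x,y)$.
\end{enumerate}
For these pairs, no sequence of linear combinations of pointlike fields
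converges to $\phi(x)\phi(y)$, even weakly between vectors of bounded energy.
In particular, the operator product expansion has no positive radius of
convergence to the product.
\end{thm}

The vectors $\Omega+\xi$ and $\Omega-\xi$ have equal norms and bounded
energy. Every pointlike field has the same expectation value in both, at
every point. Yet by Eq.~\eqref{nonzero}, the two-point functions of $\phi$ in
these states differ arbitrarily close to the origin. The determination of
states by their one-point functions, which Hollands and Kopper\cite{HolKop}
point out as a consequence of convergence, thus fails in this theory.

\section{Conclusions and outlook}\label{conclsect}

The microscopic phase space condition fixes the order of the operator product
expansion: truncation at $\Phi_\gamma$ leaves a remainder
$o(\|x\|^{\gamma-D})$, with the dimension of a field read off from its energy
bounds. It does not make the series converge. Convergence on the vacuum
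follows, at all distances, once the phase space approximation obeys
Carleman's condition.

Several questions are left open. Theorem~\ref{convthm} concerns products
applied to the vacuum, and we have not obtained a series that converges in
all states of bounded energy. We have also not shown that every rate of decay
of $\varepsilon_E$ excluded by Eq.~\eqref{carleman} admits a counterexample.
Finally, the model of Sec.~\ref{modelsect} has no mass gap, and we have not
equipped it with a stress-energy tensor. It would be interesting to know
whether either property, together with the phase space condition, enforces
convergence.

\end{document}
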